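\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheoremstyle{parentheses}{\topsep}{\topsep}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{parentheses}
\newtheorem{claim}{}
\makeatletter\@addtoreset{claim}{theorem}\makeatother

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\defn}[1]{\textbf{#1}}

\title{Extending representations from a modular flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geelen and Kapadia showed that, in a vertically $4$-connected matroid, a representation over a finite field of a modular flat of rank at least three extends uniquely to the whole matroid. We prove the same for all division rings and skew partial fields, and for orientations and valuations. The matroid and the flat have the same inner Tutte group, but we show that their foundations can differ. We also characterize the representations that extend from a modular line of a $3$-connected matroid.
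\end{abstract}

\section{Introduction}

A restriction $N=M|X$ of a matroid $M$ is \defn{modular} if each flat $F$ of $M$ satisfies
\[ r(F)+r(X)=r(F\cap X)+r(F\cup X). \]
Geelen and Kapadia \cite{GK} proved the following theorem for finite fields. We prove it for all division rings.

\begin{theorem}\label{thm:division}
Let $M$ be a vertically $4$-connected matroid and $N$ a modular restriction of rank at least three. For any division ring $D$, each $D$-representation of $N$ extends to a $D$-representation of $M$, which is unique up to row operations and scaling the columns outside $N$.
\end{theorem}

This is a case of a stronger theorem. Say that $X$ (or $N$) is \defn{$k$-linked} in $M$ if $\lambda_M(A)\ge k$ for every flat $A\ne E(M)$ containing $X$. In a vertically $(k+1)$-connected matroid, all sets of rank at least $k$ are $k$-linked. Our coefficients come from \emph{skew pastures}, a non-commutative version of the pastures of Baker and Lorscheid \cite{BL}. We call a skew pasture \emph{Ptolemaic} if it satisfies one extra axiom, a form of Ptolemy's identity. Division rings, skew partial fields, and the sign and tropical hyperfields all satisfy it; see Section~\ref{sec:definitions}.

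\begin{theorem}\label{thm:main}
If $N$ is a $3$-linked modular restriction of a matroid $M$ and $P$ is a Ptolemaic skew pasture, then each $P$-representation of $N$ has a unique extension to $M$.
\end{theorem}

The representations of $M$ over all pastures are governed by its \emph{foundation} $F_M$ \cite{BL}, whose multiplicative group is the inner Tutte group of Dress and Wenzel \cite{DW} (see \cite{BLmoduli}).

\begin{corollary}\label{cor:same}
Let $M$ and $N$ be as in Theorem~\ref{thm:division}. Restriction from $M$ to $N$ is a bijection on equivalence classes of representations over any skew partial field, on reorientation classes of orientations, and on rescaling classes of valuations. Moreover, the natural map $F_N^\times\to F_M^\times$ is an isomorphism.
\end{corollary}

The strongest conclusion that one could hope for is that $F_N\to F_M$ is itself an isomorphism, so that Theorem~\ref{thm:main} holds for all pastures. This is false, but the failure can always be seen in rank $r(N)+1$.

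\begin{theorem}\label{thm:pastures}
\leavevmode
\begin{enumerate}[(i)]
\item There are a vertically $4$-connected rank-$4$ matroid $M$ with a modular plane $N$, a pasture $P$, and a $P$-representation of $N$ that does not extend to $M$.
\item Let $N$ be a $3$-linked modular restriction of a matroid $M$. Over any skew pasture, a representation of $N$ extends to $M$ if and only if it extends to each contraction of $M$ that has rank $r(N)+1$ and has $N$ as a restriction.
\end{enumerate}
\end{theorem}

Neither hypothesis of Theorem~\ref{thm:division} can be relaxed. A line of the Fano matroid is modular and its real representation does not extend, and \cite{GK} gives $3$-connected counterexamples with a modular plane. Our next theorem says what happens in these cases. In Section~\ref{sec:balance} we define an explicit family of products of entries of a representation of $N$, and we call the representation \emph{balanced} in $M$ if they all equal $1$.

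\begin{theorem}\label{thm:lines}
Let $N$ be a $2$-linked modular restriction of $M$, such as a modular restriction of rank at least two in a $3$-connected matroid. Over any skew pasture, a representation of $N$ has at most one extension to $M$. Over a Ptolemaic skew pasture, it has one if and only if it is balanced in $M$.
\end{theorem}

Balance is automatic over the two-element field, so this contains Seymour's theorem \cite{Seymour} that a $3$-connected matroid with a modular $3$-point line is binary. Kapadia \cite{Kapadia} studied modular $4$-point lines, and the theorem that a modular $M(K_4)$ forces a vertically $4$-connected matroid to be graphic can be found in \cite{GGW}. Baker, Lorscheid, Walsh and Zhang \cite{BLWZ} computed the foundation of a generalized parallel connection across a flat that is modular on both sides, and showed that their formula can fail when it is modular on one side only. Our example for Theorem~\ref{thm:pastures} is another failure of that kind.

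Theorem~\ref{thm:main} is the combination of Theorem~\ref{thm:lines} with the following main lemma.

\begin{lemma}\label{lem:key}
If $N$ is a $3$-linked modular restriction of $M$, then every representation of $N$ over a skew pasture is balanced in $M$.
\end{lemma}

The proof in \cite{GK} analyses a minimal counterexample using stabilizers and a deletion pair. We instead construct the extension, one hyperplane at a time, as in Tutte's representability criterion \cite{Tutte}. Lemma~\ref{lem:key} holds because a certain poset is simply connected. The idea of turning combinatorial connectivity into topological connectivity in this way goes back to Lov\'asz \cite{Lovasz}, and the homological part of our argument is an instance of Wdowinski's Hall-type theorem \cite{Wdowinski}. Homology would be enough for commutative coefficients, but in general we need the fundamental group.

In the last section we allow infinite ground sets, and obtain the form of the theorem with which \cite{GK} begins.

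\begin{corollary}\label{cor:infinite}
For any division ring $D$, a vertically $4$-connected matroid of finite rank, possibly infinite, with a modular $\PG(2,D)$-restriction is $D$-representable.
\end{corollary}

\section{Definitions}\label{sec:definitions}

We follow Oxley \cite{Oxley}. We write $E$ for $E(M)$ and $S+e$ for $S\cup\{e\}$. A \defn{coline} is a flat of corank two. Elements $x,y\notin\cl(S)$ are \defn{parallel modulo $S$} if $\cl(S+x)=\cl(S+y)$; we allow $x=y$. A set is \defn{independent modulo $S$} if it is independent in $M/S$.

Recall that $\lambda(A)=r(A)+r(E\setminus A)-r(M)$. If $A\neq E$ is a flat, then either $E\setminus A$ is spanning and $\lambda(A)=r(A)$, or $(A,E\setminus A)$ is a vertical $(\lambda(A)+1)$-separation. This proves our remark on $k$-linked sets.

A \defn{skew pasture} is a group $P^\times$ with an absorbing element $0$ adjoined, a central element $-1\in P^\times$ of square $1$, and a set of \defn{null} triples, for which we write $a+b+c=0$. The set of null triples is invariant under permutations and under left and right multiplication by $P^\times$, and $a+b+0=0$ if and only if $a=-b$. It is a \defn{pasture} if $P^\times$ is abelian. We use the following examples.
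\begin{itemize}
\item A \defn{skew partial field} \cite{PvZ} is a group of units of a ring, containing $-1$, together with $0$; the null triples are those with sum zero. These include division rings, and they also describe multilinear representations.
\item The \defn{sign hyperfield} is $\{0,\pm1\}$; three non-zero elements are null unless they are all equal.
\item The \defn{tropical hyperfield} is $\mathbb{R}_{\ge0}$ with $-1=1$; a triple is null if its maximum occurs at least twice.
\item For an abelian group $G$ with a chosen element $-1$ of square $1$, the pasture $P_G$ has multiplicative group $G$, and all triples of non-zero elements are null.
\end{itemize}

Three $P$-valued functions $f_1,f_2,f_3$ are \defn{dependent} if there are $\alpha_i\in P^\times$ with $\alpha_1f_1+\alpha_2f_2+\alpha_3f_3=0$ at every point. A \defn{$P$-representation} of $M$ assigns to each hyperplane $H$ a function $f_H:E\to P$ with zero set $H$, so that the functions of any three distinct hyperplanes containing a common coline are dependent. Representations $f$ and $f'$ are \defn{equivalent} if $f'_H(e)=\alpha_Hf_H(e)\beta_e$ for some $\alpha_H,\beta_e\in P^\times$.

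By Tutte's criterion \cite{Tutte}, extended to skew partial fields in \cite{PvZ}, this agrees with the usual notion: the $f_H$ are, up to left multiples, the vectors of minimal support in the row space of a representing matrix. Over the sign and tropical hyperfields we obtain orientations and valuations \cite{BB,BL}.

A representation $f$ of $M$ \defn{extends} a representation $g$ of $N=M|X$ if $f_H|_X$ is a left multiple of $g_{H\cap X}$ whenever $H\cap X$ is a hyperplane of $N$. We regard two extensions as the same if they are equivalent with $\beta_e=1$ for all $e\in X$.

We say that $P$ is \defn{Ptolemaic} if the following holds for all functions $f_0,f_1,f_2,f_3$ from a set to $P$ whose zero sets are non-empty and pairwise disjoint: if $f_0,f_i,f_j$ are dependent for all $1\le i<j\le3$, then so are $f_1,f_2,f_3$.

\begin{proposition}\label{prop:ptolemy}
All of the examples listed above are Ptolemaic.
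\end{proposition}

\begin{proof}
Scale $f_1,f_2,f_3$ on the left to take the value $1$ at some zero of $f_0$. Then $f_i-f_j-d_{ij}f_0=0$ for some $d_{ij}=-d_{ji}\in P^\times$. At a zero of $f_j$ we have $f_i=d_{ij}f_0$, and so $d_{12}+d_{23}+d_{31}=0$. In a skew partial field, $d_{12}^{-1}(f_1-f_2)=d_{13}^{-1}(f_1-f_3)$ is the required dependence, since $d_{12}^{-1}-d_{13}^{-1}=d_{12}^{-1}d_{23}d_{13}^{-1}\in P^\times$.

In the other cases we show that $d_{23}f_1+d_{31}f_2+d_{12}f_3=0$. This is immediate at a zero of any $f_i$. At any other point $e$, put $d_{i4}=-d_{4i}=f_i(e)/f_0(e)$. Then $d_{ij}+d_{jk}+d_{ki}=0$ for all distinct $i,j,k\in\{1,2,3,4\}$, and we need
\[ d_{23}d_{14}+d_{31}d_{24}+d_{12}d_{34}=0. \]
This is trivial in $P_G$. For signs, $d$ is a transitive tournament, so $d_{ij}$ is the sign of $h_j-h_i$ for some reals $h_i$, and these differences satisfy the identity. In the tropical case we may assume that $d_{12}$ is the least $d_{ij}$. Then $d_{13}=d_{23}$ and $d_{14}=d_{24}$, so the first two terms are equal. The third is no larger, as $d_{12}\le\min(d_{13},d_{14})$ and $d_{34}\le\max(d_{13},d_{14})$.
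\end{proof}

The next two lemmas are cases of circuit--cocircuit orthogonality. In both, $f$ is a $P$-representation of $M$.

\begin{lemma}\label{lem:parallel}
If $x$ and $y$ are parallel modulo $S$, then there is $\beta\in P^\times$ such that $f_H(y)=f_H(x)\beta$ for all hyperplanes $H\supseteq S$.
\end{lemma}

\begin{proof}
We show that $f_H(x)^{-1}f_H(y)$ is the same for all $H\supseteq S$ avoiding $x$. By basis exchange in $M/(S+x)$, it suffices to compare two such hyperplanes that meet in a coline $K$. The third hyperplane $\cl(K+x)$ contains $x$ and $y$, so the two functions are left multiples of each other on $\{x,y\}$.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $\{x_1,x_2,x_3\}$ be a triangle of $M/S$, and for hyperplanes $H\supseteq S$ let $u_i(H)=f_H(x_i)\beta_i$, where $\beta_i\in P^\times$. If $u_1+u_2+u_3=0$ holds at each $H$ containing $x_2$ or $x_3$, then it holds at every $H\supseteq S$.
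\end{lemma}

\begin{proof}
Let $H$ avoid $x_2$ and $x_3$. Extend $\{x_2,x_3\}$ to a basis of $M/S$ with elements of $H$. These elements and $S$ span a coline $K\subseteq H$. Put $H_i=\cl(K+x_i)$ and write $f_H+\alpha_2f_{H_2}+\alpha_3f_{H_3}=0$. Evaluating at $x_2$ gives $u_2(H)=-\alpha_3u_2(H_3)=\alpha_3u_1(H_3)$, and likewise $u_3(H)=\alpha_2u_1(H_2)$. Evaluating at $x_1$ now gives the result.
\end{proof}

We use modularity through the following standard fact (see \cite{Brylawski}).

\begin{lemma}\label{lem:interval}
Let $N=M|X$ be modular, $F$ a flat, and $A=\cl(F\cup X)$. Then $Y\mapsto Y\cap X$ is an isomorphism from the lattice of flats between $F$ and $A$ to the lattice of flats of $N$ containing $F\cap X$, with inverse $Z\mapsto\cl(F\cup Z)$. In particular, each element of $A\setminus F$ is parallel modulo $F$ to an element of $X$.
\end{lemma}

\begin{proof}
For $F\subseteq Y\subseteq A$ we have $r(Y\cap X)=r(Y)+r(X)-r(A)$, so $Y=\cl(F\cup(Y\cap X))$. If $Y=\cl(F\cup Z)$, then $r(Y)\le r(F)+r(Z)-r(F\cap X)$, which gives $r(Y\cap X)\le r(Z)$ and hence $Y\cap X=Z$.
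\end{proof}

\section{Connectivity}\label{sec:topology}

Families of sets are ordered by inclusion, and posets have the topology of their order complexes. A space is \defn{$q$-acyclic} if its reduced integral homology vanishes in degrees at most $q$. Both $(-1)$-acyclic and $(-1)$-connected mean non-empty. We use the following facts, for which see \cite{Bjorner,Walker}.
\begin{itemize}
\item The independence complex of a rank-$r$ matroid is $(r-2)$-connected, and it is a cone if the matroid has a coloop.
\item An order-preserving map $\varphi$ from a poset to itself with $\varphi(x)\le x$ for all $x$ is a homotopy equivalence onto its image.
\item (Quillen) An order-preserving map $p$ is a homotopy equivalence if $\{x:p(x)\ge y\}$ is contractible for each $y$.
\item A poset is homeomorphic to the poset of its closed intervals.
\end{itemize}

\begin{lemma}\label{lem:pairs}
Let $m\in\{0,1,2\}$, let the ground set of a matroid $L$ be partitioned into pairs $D_1,\dots,D_n$, and write $D_J=\bigcup_{i\in J}D_i$. Suppose that $r_L(D_J)\ge|J|+m$ for each non-empty $J$ such that $L|D_J$ has no coloop. Then the poset $\Theta$ of independent sets that meet every pair is $(m-1)$-connected.
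\end{lemma}

\begin{proof}
If $n=0$ then $\Theta$ is a point, so let $n\ge1$.

\begin{claim}\label{clm:acyclic}
$\Theta$ is $(m-1)$-acyclic.
\end{claim}

Let $V_i$ be the order complex of the independent sets meeting $D_i$. These posets are closed upwards, so taking order complexes commutes with their unions and intersections. The map $S\mapsto S\cap D_J$ shows that $\bigcup_{i\in J}V_i$ is homotopy equivalent to the independence complex of $L|D_J$. Hence this union is $(|J|+m-2)$-acyclic for each non-empty $J$.

For all $m\geq 0$, any $n$ subcomplexes with this property have an $(m-1)$-acyclic intersection. Indeed, by induction on $n$, the complexes $V=\bigcap_{i<n}V_i$ and $V_n$ are $(m-1)$-acyclic, while $V\cup V_n=\bigcap_{i<n}(V_i\cup V_n)$ is $m$-acyclic. The Mayer--Vietoris sequence then proves (\ref{clm:acyclic}).
\medskip

This settles the cases $m\le1$. For $m=2$ we use induction on $n$. Let $D_n=\{u,v\}$; by hypothesis, $u$ and $v$ are not both loops. Add a point freely to the span of $D_n$, contract it, and delete $D_n$. In the resulting matroid $L'$, a set $S$ is independent if and only if $S+u$ or $S+v$ is independent in $L$, and $r_{L'}(S)=\min\{r_L(S),r_L(S\cup D_n)-1\}$.

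\begin{claim}\label{clm:induct}
$L'$ satisfies the hypothesis of the lemma.
\end{claim}

Suppose that $L'|D_J$ has no coloop. If $D_n\not\subseteq\cl_L(D_J)$, then $L'|D_J=L|D_J$ and we are done. Otherwise neither $u$ nor $v$ is a coloop of $L|(D_J\cup D_n)$. Each $z\in D_J$ lies in a circuit $O$ of $L'|D_J$, and then $z\in\cl_L((O\setminus\{z\})\cup D_n)$. So $L|(D_J\cup D_n)$ has no coloop, and $r_{L'}(D_J)=r_L(D_J\cup D_n)-1\ge|J|+2$. This proves (\ref{clm:induct}).
\medskip

Thus the corresponding poset $\Theta'$ for $L'$ is simply connected. Obtain $\Theta_u$ from $\Theta$ by removing the sets $S+v$ for which $S\in\Theta'$ and $u,v$ are parallel modulo $S$. Define $\Theta_v$ symmetrically. The two removed families are disjoint and closed upwards, so the order complex of $\Theta$ is the union of those of $\Theta_u$ and $\Theta_v$.

Let $p:\Theta_u\to\Theta'$ be the map $U\mapsto U\setminus D_n$. Each fibre $p^{-1}(S)$ is $\{S+u\}$, $\{S+v\}$ or $\{S+u,S+v,S+u+v\}$, and so is contractible. The map $U\mapsto S\cup(U\cap D_n)$ retracts $\{U:p(U)\supseteq S\}$ onto this fibre. By Quillen's lemma $\Theta_u$ is simply connected, and so is $\Theta_v$. Their intersection is connected, by (\ref{clm:acyclic}) and the Mayer--Vietoris sequence. Van Kampen's theorem completes the proof.
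\end{proof}

The case $m=0$ of the next lemma is the matroid intersection theorem. See \cite{Wdowinski} for homological results of this type.

\begin{lemma}\label{lem:intersection}
Let $M_1$ and $M_2$ be matroids on $E$ and let $m\in\{0,1,2\}$. Suppose that $r_1(E\setminus A)+r_2(A)\ge r(M_2)+m$ for each flat $A\ne E$ of $M_2$. Then the poset $\Omega$ of sets that are independent in $M_1$ and spanning in $M_2$ is $(m-1)$-connected.
\end{lemma}

\begin{proof}
Let $L=M_1\oplus M_2^*$, and pair the two copies of each element of $E$. Suppose that the restriction of $L$ to the two copies of a non-empty set $D$ has no coloop. Then $D$ is a union of cocircuits of $M_2$, so $A=E\setminus D$ is a flat of $M_2$. The restriction has rank $r_1(D)+|D|-r(M_2)+r_2(A)\ge|D|+m$. Hence Lemma~\ref{lem:pairs} applies. The independent sets $(S,T)$ of $L$ that meet every pair correspond, preserving order, to the intervals $[E\setminus T,S]$ of $\Omega$.
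\end{proof}

We need two applications. For $X\subseteq E$ and an independent set $Y$ of $M$, let
\[ \Omega(X,Y)=\{S\subseteq E\setminus Y: S\cup Y\text{ is independent and }S\cup X\text{ is spanning}\}. \]

\begin{lemma}\label{lem:omega}
If $X$ is $k$-linked and $k-|Y|\in\{0,1,2\}$, then $\Omega(X,Y)$ is $(k-|Y|-1)$-connected.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:intersection} to $M_1=M/Y$ and $M_2=M/X$, keeping the contracted elements as loops. A flat $A$ of $M_2$ is a flat of $M$ containing $X$, and $r_1(E\setminus A)+r_2(A)-r(M_2)\ge\lambda_M(A)-|Y|$.
\end{proof}

\begin{lemma}\label{lem:admissible}
Let $X$ be $2$-linked, let $K\supseteq X$ be a flat of corank $c\ge1$, and let $\mathcal{A}_t$ be the poset of flats $F$ with $\cl(F\cup X)=K$ and $r_{M/F}(E\setminus K)\ge c+t$. Then $\mathcal{A}_1$ is connected and $\mathcal{A}_2$ is non-empty.
\end{lemma}

\begin{proof}
Put $C=E\setminus K$. Let $W$ be the union of the components of $M|K$ that are disjoint from $X$ and are not loops, and let $K_0=K\setminus W$. Then $K_0$ is a flat, and every member of $\mathcal{A}_t$ contains $W$. For a flat $A$ with $X\subseteq A\subseteq K_0$, put $D=K_0\setminus A$ and $j=r(K_0)-r(A)$. Then
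\[ r(D\cup W\cup C)-r(W)=\lambda(A)+j+c\ge j+c+2. \]
Also $r(D)\ge j+1$ if $D\neq\emptyset$, since $D$ is then not a union of components of $M|K$.

Let $t\in\{1,2\}$. Taking $A=K_0$ shows that $r_{M/W}(C)\ge c+2$. So we can add $c+t$ independent points freely to the span of $C$ in $M/W$, contract them, and restrict to $K_0$. The resulting matroid $M_1$ has rank function
\[ r_1(S)=\min\{r(S),\ r(S\cup W\cup C)-r(W)-c-t\}. \]
Let $M_2=(M|K_0)/X$, keeping the elements of $X$ as loops. The two bounds above give $r_1(D)\ge j+2-t$ when $D\ne\emptyset$, so Lemma~\ref{lem:intersection} applies with $m=2-t$. Finally, $S\mapsto\cl(S\cup W)$ is an order-preserving map from $\Omega$ onto $\mathcal{A}_t$.
\end{proof}

\section{Balance}\label{sec:balance}

In this section and the next, $N=M|X$ is a modular restriction of $M$, and $g$ is a representation of $N$ over a skew pasture $P$.

A flat $F$ is \defn{transverse} if $F\cup X$ spans $M$. A hyperplane $H$ is transverse exactly when it does not contain $X$. In that case $H\cap X$ is a hyperplane of $N$, and we abbreviate $g_{H\cap X}$ to $g_H$. By Lemma~\ref{lem:interval}, each element outside a transverse flat $F$ is parallel modulo $F$ to some $x\in X$. By Lemmas~\ref{lem:parallel} and~\ref{lem:interval}, the function $H\mapsto g_H(x)$ on the hyperplanes containing $F$ does not depend on the choice of $x$, up to a right multiple.

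Let $e\in E$, let $F_1,\dots,F_n$ be transverse flats, and let $H_1,\dots,H_n$ be hyperplanes with $F_i\cup F_{i+1}\subseteq H_i$ and $e\notin H_i$, where indices are taken modulo $n$. Choose $x_i\in X$ parallel to $e$ modulo $F_i$. We say that $g$ is \defn{balanced} in $M$ if, for all such choices,
\[ g_{H_1}(x_1)^{-1}g_{H_1}(x_2)\cdot g_{H_2}(x_2)^{-1}g_{H_2}(x_3)\cdots g_{H_n}(x_n)^{-1}g_{H_n}(x_1)=1. \]

A \defn{coherent family} assigns to each transverse hyperplane $H$ a function $f_H:E\to P$, with zero set $H$ and with $f_H|_X=g_H$, so that the following holds. Whenever $F$ is a transverse flat and $e$ is parallel to $x\in X$ modulo $F$, there is $\beta\in P^\times$ such that
\[ f_H(e)=g_H(x)\beta\quad\text{for all hyperplanes }H\supseteq F. \]

\begin{lemma}\label{lem:coherent}
\leavevmode
\begin{enumerate}[(i)]
\item In any extension of $g$ to $M$, the functions of the transverse hyperplanes form a coherent family after left scaling.
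\item A coherent family exists if and only if $g$ is balanced.
\item If $X$ is $2$-linked, then any two coherent families satisfy $f'_H(e)=f_H(e)\beta_e$ for some $\beta_e\in P^\times$, with $\beta_e=1$ for $e\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma~\ref{lem:parallel}.

For (ii), fix $e$. Form the bipartite graph joining each transverse flat $F$ avoiding $e$ to each hyperplane $H\supseteq F$ avoiding $e$. Label this edge by $g_H(x_F)$, where $x_F\in X$ is parallel to $e$ modulo $F$. Balance says that the alternating product of the labels round every closed walk is $1$. As one sees by working along a spanning forest, this holds exactly when there are $f_H(e),\beta_F\in P^\times$ with $f_H(e)=g_H(x_F)\beta_F$ on every edge. When $e\in X$, we can take $x_F=e$ and $\beta_F=1$.

For (iii), let $e$ be a non-loop element. For $S\in\Omega(X,\{e\})$, the ratio $f_H(e)^{-1}f'_H(e)$ is the same for all hyperplanes $H\supseteq S$ avoiding $e$. This gives a function on $\Omega(X,\{e\})$ that agrees on comparable sets, so it is constant by Lemma~\ref{lem:omega}. Every transverse hyperplane avoiding $e$ is spanned by such a set $S$.
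\end{proof}

We can now prove the main lemma, which says that $g$ is balanced when $X$ is $3$-linked.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We construct a coherent family, one element at a time. Fix a non-loop element $e\notin X$ and let $\Omega=\Omega(X,\{e\})$. For $S\in\Omega$, choose $x\in X$ parallel to $e$ modulo $S$. Let $T(S)$ be the set of functions $H\mapsto g_H(x)\beta$, with $\beta\in P^\times$, on the hyperplanes containing $S$. This set does not depend on $x$.

If $S\subseteq S'$ in $\Omega$, then the same $x$ serves for $S'$, so restriction is a bijection $T(S)\to T(S')$. These sets and bijections define a covering space of $\Omega$, and $\Omega$ is simply connected by Lemma~\ref{lem:omega}. Hence there are $t_S\in T(S)$ such that $t_S$ restricts to $t_{S'}$ whenever $S\subseteq S'$.

\begin{claim}\label{clm:descend}
If $S,S'\in\Omega$ and $\cl(S)=\cl(S')$, then $t_S=t_{S'}$.
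\end{claim}

All bases of $\cl(S)$ lie in $\Omega$, so we may assume that $S=R+s$ and $S'=R+s'$ with $s\ne s'$. The set $X+s$ is $3$-linked. By Lemma~\ref{lem:omega}, the poset $\Omega'=\Omega(X+s,\{e,s\})$ is connected and its subposet $\Omega(X,\{e,s\})$ is non-empty. We prove that $t_{R+s}=t_{R+s'}$ for every $R\in\Omega'$ with $\cl(R+s)=\cl(R+s')$. We use induction on the distance from $R$ to $\Omega(X,\{e,s\})$ in the comparability graph of $\Omega'$.

If $R\cup X$ is spanning, then $R\in\Omega$ and both functions are restrictions of $t_R$. Otherwise, let $R_1$ be the next set on a shortest path. If $\cl(R_1+s)=\cl(R_1+s')$, then we are done by induction, since the restriction maps are bijections. So we may assume that these closures differ, which forces $R_1\subset R$.

Now $\cl(R_1\cup X)=\cl(R\cup X)$, and this hyperplane contains neither $s$ nor $s'$. Also $R_1+s+s'$ is an independent subset of $\cl(R+s)$, which avoids $e$. Thus $R_1+s$, $R_1+s'$ and $R_1+s+s'$ all lie in $\Omega$. Both $t_{R+s}$ and $t_{R_1+s+s'}$ are restrictions of $t_{R_1+s}$, and every hyperplane containing $R+s$ contains $R_1+s+s'$. So $t_{R+s}$ is a restriction of $t_{R_1+s+s'}$. By symmetry so is $t_{R+s'}$, proving (\ref{clm:descend}).
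\medskip

We therefore have a function $t_F$ for each transverse flat $F$ avoiding $e$, and these functions are compatible with restriction. Set $f_H(e)=t_H(H)$ when $e\notin H$. Then $f_H(e)=t_F(H)$ for all such $H\supseteq F$, so the family is coherent.
\end{proof}

\section{Constructing the extension}\label{sec:construct}

Throughout this section $X$ is $2$-linked and $(f_H)$ is a coherent family. We treat a coline $K$ according to whether $K\cup X$ has corank zero, one or two.

\begin{lemma}\label{lem:corank0}
The functions of any three distinct hyperplanes containing a transverse coline $K$ are dependent.
\end{lemma}

\begin{proof}
They meet $X$ in three distinct hyperplanes of $N$ containing the coline $K\cap X$, so the functions are dependent on $X$. By coherence at $K$, the same relation holds on $E$.
\end{proof}

Next we supply the missing functions. Fix a hyperplane $H\supseteq X$ and let $C=E\setminus H$. For a flat $F$ with $\cl(F\cup X)=H$, put $\rho(F)=r_{M/F}(C)$, and let $\K(F)$ be the set of colines $K$ with $F\subseteq K\subseteq H$. By Lemma~\ref{lem:interval}, $K\mapsto K\cap X$ is a bijection from $\K(F)$ to the hyperplanes of $N$ containing $F\cap X$.

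The hyperplanes other than $H$ that contain $K\in\K(F)$ are the flats $\cl(K+a)$ with $a\in C$, and each meets $X$ in $K\cap X$. We write $f_{K,a}$ for $f_{\cl(K+a)}$ and $g_K$ for $g_{K\cap X}$. The flat $\cl(F+a)$ is transverse. So, if $e$ is parallel to $x\in X$ modulo $F+a$, then there is $\beta\in P^\times$ with
\begin{equation}\label{eq:coh}\tag{A}
f_{K,a}(e)=g_K(x)\beta\quad\text{for all }K\in\K(F).
\end{equation}
For $a,b\in C$ that are independent modulo $F$, we let $x_{ab}\in X$ be parallel to $b$ modulo $F+a$. Thus $\cl(K+a)=\cl(K+b)$ if and only if $x_{ab}\in K$.

\begin{lemma}\label{lem:corank1}
There is a function $f_H:E\to P$ with zero set $H$, unique up to a left multiple, such that $f_H,f_{H_1},f_{H_2}$ are dependent whenever $H,H_1,H_2$ are distinct hyperplanes containing a common coline that does not contain $X$.
\end{lemma}

\begin{proof}
Let $h:E\to P$ have zero set $H$. Say that $h$ \defn{fits} $F$ if, for all $K\in\K(F)$, $a,b\in C$ and $e\in E$,
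\begin{equation}\label{eq:fit}\tag{B}
f_{K,a}(e)-f_{K,b}(e)-f_{K,a}(b)h(b)^{-1}h(e)=0.
\end{equation}
This is trivial if $a$ and $b$ are parallel modulo $K$. If they are not, then evaluating on $X$ and at $b$ shows that any dependence among $f_{K,a},f_{K,b},h$ has this form. So we want a function that fits every $F$.

\begin{claim}\label{clm:unique}
If $\rho(F)\ge2$, then at most one function fits $F$, up to a left multiple.
\end{claim}

Choose $K\in\K(F)$ avoiding some $x_{ab}$, so that $\rho(K)=2$. Taking $e=a$ in (\ref{eq:fit}) determines $h(b)^{-1}h(a)$ for all pairs in $C$ that are not parallel modulo $K$. These pairs form a connected graph on $C$, which proves (\ref{clm:unique}).

\begin{claim}\label{clm:two}
Let $a,b\in C$ be independent modulo $F$. If $e\in H\setminus\cl(F+a+b)$, then (\ref{eq:fit}) holds for all $K\in\K(F)$. If $e\in\cl(F+a+b)$ and (\ref{eq:fit}) holds for one $K\in\K(F)$ avoiding $x_{ab}$, then it holds for all $K\in\K(F)$.
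\end{claim}

In the first case, $e$ is parallel modulo $F$ to some $x\in X$, and (\ref{eq:coh}) gives $f_{K,a}(e)=g_K(x)\beta$ and $f_{K,b}(e)=g_K(x)\beta'$. Some hyperplane contains $F+a+b$ and avoids $e$. It equals both $\cl(K+a)$ and $\cl(K+b)$ for some $K\in\K(F)$, so $\beta=\beta'$. In the second case, each term of (\ref{eq:fit}) is $g_K(x_{ab})$ multiplied on the right by an element of $P$ that does not depend on $K$. This proves (\ref{clm:two}).

\begin{claim}\label{clm:three}
If $\rho(F)\ge3$, then some function fits $F$.
\end{claim}

For $a,b\in C$ independent modulo $F$, define $u_{ab}(K)=f_{K,a}(b)$ on $\K(F)$. By (\ref{eq:coh}), $u_{ab}$ and $u_{ba}$ are right multiples of $K\mapsto g_K(x_{ab})$. So $u_{ab}=-u_{ba}\gamma_{ab}$ for a unique $\gamma_{ab}\in P^\times$, and $\gamma_{ba}=\gamma_{ab}^{-1}$.

Let $a,b,c\in C$ be independent modulo $F$. Then $\{x_{ab},x_{bc},x_{ac}\}$ is a triangle of $N/(F\cap X)$. The relation
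\begin{equation}\label{eq:tri}\tag{C}
u_{ac}-u_{bc}-u_{ab}\gamma_{bc}=0
\end{equation}
holds if $x_{ab}\in K$, because then $u_{ab}=0$ and $u_{ac}=u_{bc}$. It holds if $x_{ac}\in K$, because then $u_{ac}=0$ and $u_{ab}=u_{cb}$. By Lemma~\ref{lem:triangle}, applied to $g$, it holds on all of $\K(F)$. At a coline $K$ containing $x_{bc}$ but not $x_{ab}$, we get
\[ -u_{ba}\gamma_{ab}\gamma_{bc}=u_{ab}\gamma_{bc}=u_{ac}=-u_{ca}\gamma_{ac}=-u_{ba}\gamma_{ac}, \]
and so $\gamma_{ab}\gamma_{bc}=\gamma_{ac}$. The independence complex of $(M/F)|C$ is simply connected. Hence there is a function $h$ with zero set $H$ such that $\gamma_{ab}=h(a)^{-1}h(b)$ whenever $\gamma_{ab}$ is defined. Consequently
\begin{equation}\label{eq:skew}\tag{D}
f_{K,a}(b)h(b)^{-1}=-f_{K,b}(a)h(a)^{-1}\quad\text{for all }a,b\in C\text{ and }K\in\K(F).
\end{equation}

We check (\ref{eq:fit}), assuming as we may that $a$ and $b$ are independent modulo $F$ and that $e\notin F$. If $e\notin\cl(F+a+b)$, then it follows from (\ref{clm:two}) or (\ref{eq:tri}). Otherwise choose $z\in C\setminus\cl(F+a+b)$.

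If $e\in H$, then $e$ is parallel to $x_{ab}$ modulo $F$, so it lies in neither $\cl(F+a+z)$ nor $\cl(F+b+z)$. Then (\ref{clm:two}) gives $f_{K,a}(e)=f_{K,z}(e)=f_{K,b}(e)$, as required.

If $e\in C$, choose $K\in\K(F)$ containing $x_{ez}$ but not $x_{ab}$. Then $f_{K,e}=f_{K,z}$, so (\ref{eq:skew}) gives $f_{K,a}(e)h(e)^{-1}=f_{K,a}(z)h(z)^{-1}$, and similarly for $b$. Thus, for this $K$, the relation (\ref{eq:fit}) at $e$ is a right multiple of the one at $z$, which we know. By (\ref{clm:two}) it holds for all $K$. This proves (\ref{clm:three}).

\begin{claim}\label{clm:move}
If $F\subseteq F'$ and $\rho(F')\ge2$, then $h$ fits $F$ if and only if it fits $F'$.
\end{claim}

One direction holds because $\K(F')\subseteq\K(F)$. Suppose that $h$ fits $F'$. If $\rho(F)\ge3$, then some $h'$ fits $F$, hence also $F'$, and $h$ is a left multiple of $h'$ by (\ref{clm:unique}). Now let $\rho(F)=2$, and let $a,b\in C$ be independent modulo $F$. Then $C\subseteq\cl(F+a+b)$, so $a$ and $b$ are also independent modulo $F'$. Hence some $K\in\K(F')$ avoids $x_{ab}$, and (\ref{clm:two}) gives (\ref{eq:fit}) for all $e$ and all $K\in\K(F)$. This proves (\ref{clm:move}).
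\medskip

By Lemma~\ref{lem:admissible}, the flats with $\rho(F)\ge2$ form a connected poset, and one of them has $\rho(F)\ge3$. Let $f_H$ fit that flat. By (\ref{clm:move}) it fits all of them, and it trivially fits those with $\rho(F)=1$. Uniqueness follows from (\ref{clm:unique}).
\end{proof}

We now have a function for every hyperplane of $M$. Call a coline \defn{sound} if the functions of any three distinct hyperplanes containing it are dependent.

\begin{lemma}\label{lem:corank2}
If every coline that does not contain $X$ is sound, then every coline is sound.
\end{lemma}

\begin{proof}
Let $H_1,H_2,H_3$ be distinct hyperplanes containing a coline $K\supseteq X$, and pick $a_i\in H_i\setminus K$. By Lemma~\ref{lem:admissible} there is a flat $F$ with $\cl(F\cup X)=K$ and $r_{M/F}(E\setminus K)\ge4$. So some hyperplane $T$ contains $F\cup\{a_1,a_2,a_3\}$ and does not contain $E\setminus K$. This hyperplane is transverse. By Lemma~\ref{lem:interval}, $R=\cl(F\cup(T\cap X))$ is a flat of corank three contained in $T\cap K$.

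We work in the rank-$3$ matroid $M/R$. There $K$ is a point, $T$ is a line missing it, and $a_1,a_2,a_3$ are distinct points of $T$. No other point of $M/R$ comes from a coline containing $X$, so all the other points are sound. Fix $x\in X\setminus T$.

Let $z\notin K\cup T$; such an element exists. Let $T_i$ be the line joining $z$ to $a_i$, and choose left multiples $t_i$ of $f_{T_i}$ with $t_1+t_2+t_3=0$. For each $i$ there are a left multiple $h_i$ of $f_{H_i}$ and $\beta_i\in P$ such that
\[ t_i-h_i+\beta_if_T=0. \]
Indeed, either $T_i=H_i$ and we take $\beta_i=0$, or $T_i,H_i,T$ are distinct lines through $a_i$. On $T$ we have $h_i=t_i$, so $h_1+h_2+h_3=0$ there. At $x$ we have $t_i(x)=-\beta_if_T(x)$, so $\beta_1+\beta_2+\beta_3=0$. At $z$ we have $h_i(z)=\beta_if_T(z)$, so $h_1+h_2+h_3=0$ holds at $z$ too.

The relations at $a_2$ and $a_3$ determine $(h_1,h_2,h_3)$ up to a common left multiple, independently of $z$. So a single relation holds on $T$ and at every $z\notin K\cup T$. On $K$ all three functions vanish.
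\end{proof}

\section{The extension theorems}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Let $g$ be a $P$-representation of $N$. By Lemma~\ref{lem:coherent}, any two extensions agree on the transverse hyperplanes after scaling. By Lemma~\ref{lem:corank1}, they then agree on the other hyperplanes up to left multiples. Lemma~\ref{lem:coherent} also shows that $g$ is balanced if it extends.

Conversely, let $g$ be balanced and $P$ Ptolemaic. Take a coherent family and add the functions given by Lemma~\ref{lem:corank1}. Transverse colines are sound by Lemma~\ref{lem:corank0}. Suppose that $K$ is a coline for which $H=\cl(K\cup X)$ is a hyperplane. The triples on $K$ that include $H$ are dependent by Lemma~\ref{lem:corank1}. The others are dependent by the Ptolemaic axiom, applied on $E\setminus K$ with $f_0=f_H$. By Lemma~\ref{lem:corank2}, all colines are sound.
\end{proof}

Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:key}, and Theorem~\ref{thm:division} follows from it by Proposition~\ref{prop:ptolemy} and Tutte's criterion.

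\begin{proof}[Proof of Corollary~\ref{cor:same}]
The first assertion follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:ptolemy}. For a pasture $P$, the equivalence classes of $P$-representations of $M$ are naturally identified with $\Hom(F_M,P)$ \cite{BL}, and restriction to $N$ is induced by a morphism $F_N\to F_M$ \cite{BLWZ}. Morphisms $F_M\to P_G$ are just the homomorphisms $F_M^\times\to G$ that preserve $-1$. Since $P_G$ is Ptolemaic, $F_N^\times\to F_M^\times$ induces a bijection on these for every $G$. By Yoneda's lemma it is an isomorphism.
\end{proof}

\section{Arbitrary pastures}

\begin{proof}[Proof of Theorem~\ref{thm:pastures}]
(i) Let $\F=\mathbb{Q}(s_1,s_2,s_3,t_1,t_2,t_3)$, where the $s_i$ and $t_i$ are indeterminates. Let $M$ be represented in $\F^4$ by the unit vectors $e_1,\dots,e_4$, the six vectors $e_i-e_j$ with $i<j$, and
\[ x=\sum_{i=1}^3s_i(e_i-e_4),\qquad y=\sum_{i=1}^3t_i(e_i-e_4). \]
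Let $X$ consist of the last eight vectors. This is a hyperplane that meets every line, so $N=M|X$ is modular. As $M$ has a spanning $M(K_5)$-restriction, it is not the union of two hyperplanes, and so it is vertically $4$-connected.

Write $[abc]=\det(a,b,c,e_4)$ for $a,b,c\in X$. Let $P$ have multiplicative group $\F^\times$. Its null triples are the permutations of the triples $(\alpha,-\alpha,0)$ and of the multiples of
\[ \bigl([zbc][zae],\ [zca][zbe],\ [zab][zce]\bigr),\qquad z,a,b,c,e\in X\text{ distinct}. \]
These all sum to zero in $\F$. The functions $e\mapsto[zae]$, one for each line of $N$, form a $P$-representation $g$.

An extension of $g$ over $P$ is also one over $\F$. By Theorem~\ref{thm:lines}, it is equivalent over $\F$ to the given representation of $M$. Put $d_{ij}=\det(x,y,e_i,e_j)$. Take the dependence among the hyperplanes $\cl\{x,y,e_i\}$ for $i=1,2,3$, and evaluate it at $e_4$. This shows that
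\[ (d_{23}d_{14},\ d_{31}d_{24},\ d_{12}d_{34}) \]
must be null in $P$.

Up to sign, the $d_{ij}$ are the six brackets containing both $x$ and $y$. They are pairwise non-proportional irreducible polynomials, each involving both sets of variables. Every other bracket involves at most one set of variables. In each product such as $[zbc][zae]$, at most one factor contains both $x$ and $y$. By unique factorization, $d_{23}d_{14}/(d_{31}d_{24})$ is not a ratio of two such products. Hence $g$ does not extend.

\medskip
(ii) An extension to $M$ gives one to $M/I$ by keeping the functions of the hyperplanes containing $I$. For the converse, Lemmas~\ref{lem:key} and~\ref{lem:corank1} supply a function for every hyperplane. By Lemmas~\ref{lem:corank0} and~\ref{lem:corank2}, it suffices to fix a hyperplane $H\supseteq X$ and to show, in the notation of Section~\ref{sec:construct}, that the members of each $\K(F)$ are sound. Colines with $\rho(K)=1$ are trivially sound.

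Suppose that $\rho(F)\ge3$, and let $I\subseteq F$ be a basis of $(M|H)/X$. Then $M/I$ has rank $r(N)+1$, and $N$ is a $2$-linked modular restriction of it. Our functions for the transverse hyperplanes containing $I$ form a coherent family for $M/I$. By Lemma~\ref{lem:coherent}, they agree up to scaling with those of the assumed extension to $M/I$. Together with Lemma~\ref{lem:corank1}, this shows that all members of $\K(F)$ are sound.

Suppose that $\rho(F)=2$, and let $x=x_{ab}$ for some $a,b\in C$ independent modulo $F$. The colines $K\in\K(F)$ with $\rho(K)=2$ are those avoiding $x$. For such a $K$, the functions $f_{K,c}$ with $c\in C$ all agree on $H$ by (\ref{eq:fit}), so their dependence can be tested on $C+x$. By (\ref{eq:coh}), changing $K$ only multiplies their restrictions to $C+x$ on the left by a constant. So if one of these colines is sound, then all are.

It follows that, for $F\subseteq F'$ with $\rho(F')\ge2$, all members of $\K(F)$ are sound if and only if all members of $\K(F')$ are. Lemma~\ref{lem:admissible} completes the proof.
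\end{proof}

\section{Infinite matroids}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Let $X$ be the ground set of the modular plane in $M$; it is $3$-linked. Call a finite set $Y$ \defn{full} if it contains bases of $M$ and $M|X$, and $Y\cap X$ is $3$-linked and modular in $M|Y$.

We first show that each finite set $Z$ lies in a full set. We may assume that $Z$ contains the two bases. Suppose that $Y\cap X$ is not $3$-linked in $M|Y$ for any finite $Y\supseteq Z$. Then each such $Y$ has a non-spanning subset $A\supseteq Y\cap X$ with $r(A)+r(Y\setminus A)\le r(M)+2$. By compactness, $E$ has such a subset as well, and then $\lambda_M(\cl(A))\le2$, a contradiction. So choose $Y$ with $Y\cap X$ being $3$-linked. For each $S\subseteq Y\setminus X$ with $r(S)+r(X)-r(S\cup X)=1$, add to $Y$ an element of $X\cap\cl(S)$. Adding elements of $X$ keeps $Y\cap X$ $3$-linked. It is now also modular, by \cite[Proposition 10.1]{GK}: a restriction is modular provided that every set disjoint from it that has local connectivity one with it spans one of its non-loop elements.

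Fix a representation of $M|X$ in a subspace $V$ of $D^{r(M)}$, a full set $Y_0$, and an extension of the representation of $Y_0\cap X$ to $Y_0$. By Theorem~\ref{thm:main}, each full set $Y\supseteq Y_0$ has a representation that agrees with these on $Y\cap X$ and on $Y_0$. For full sets $Y_0\subseteq Y\subseteq Y'$, the two resulting representations of $Y$ differ by scaling and by a linear map. This map is the identity on $V$ and fixes the projective point of each non-loop element of $Y_0$. Every component of $M|Y_0$ other than a loop meets $X$, so the map is the identity. Thus the projective point assigned to a non-loop element does not depend on $Y$, and these points represent $M$.
\end{proof}

\end{document}
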